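# Failure of the factorization and linear sampling methods for inclusions of mixed sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a penetrable inclusion in $\mathbb R^3$ from the far field operator when the contrast is positive on some components and negative on the others. We show that the factorization method fails in this setting. There are inclusions made of finitely many smooth convex bodies, with contrasts of any prescribed finite smoothness, whose Picard series diverges at every point of the inclusion, although the wave number is not a transmission eigenvalue. The same examples show that Tikhonov regularization need not produce the bounded Herglotz waves on which the linear sampling method relies. The construction applies the Runge approximation of the probe method inside the inclusion.

AMS: 35R30, 35P25

## 1 Introduction and statement of the results

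Let $D\subset\mathbb R^3$ be a bounded open set with smooth boundary and connected exterior, and write $d(x)=\operatorname{dist}(x,\partial D)$. An inclusion occupying $D$ is described by a contrast $q$ satisfying

$$
\begin{cases}
q\text{ is real, bounded and zero outside }D,\ \ \inf(1+q)>0,\\
|q|\text{ has a positive lower bound on each compact subset of }D.
\end{cases}\tag{Q}
$$

Fix $k>0$ and put
$$L_q=\Delta+k^2(1+q),\qquad \Phi(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad v_g(x)=\int_{S^2}e^{ikx\cdot\theta}g(\theta)\,d\theta .$$
For $g\in L^2(S^2)$ there is a unique $U\in H^2_{\rm loc}(\mathbb R^3)$ such that $L_qU=0$ and $U-v_g$ is outgoing. The far field operator $F$ is defined by
$$U(x)-v_g(x)=\Phi(x)\{(Fg)(x/|x|)+O(|x|^{-1})\}.$$
It is compact and normal on $L^2(S^2)$, and it depends continuously on $q\in L^\infty(D)$ in operator norm [KG, Chapter 4].

We call $k$ a *transmission eigenvalue* if $L_qV=-k^2qv$ for some $V\in H^2_0(D)$ and some $v\ne0$ in the closure of the Herglotz waves $v_g$ in $L^2(D,|q|dx)$. Otherwise $F$ is injective, by Rellich's lemma. It then has an orthonormal basis of eigenfunctions $\psi_j$ with eigenvalues $\lambda_j\neq0$. The factorization method looks for $D$ as the set of convergence of the Picard series
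$$\mathcal P(z)=\sum_j\frac{|\langle\phi_z,\psi_j\rangle|^2}{|\lambda_j|},\qquad \phi_z(\theta)=e^{-ikz\cdot\theta}.$$

The question is whether this works for inclusions of mixed sign:
$$D=D_+\cup D_-,\qquad \overline{D_+}\cap\overline{D_-}=\emptyset,\qquad \pm q>0\ \text{ in }D_\pm. \tag{M}$$
The answer is negative.

**Main Theorem.** *Let $k>0$ and let $N\ge0$ be an integer. There exist $D$ and $q$ satisfying (Q) and (M) such that*

1. *$D$ is a finite union of smooth convex bodies with disjoint closures;*
2. *$q|_D\in C^{N+1}(\overline D)$, and $|q|$ is comparable to $d^N$ in $D$;*
3. *$k$ is not a transmission eigenvalue;*
4. *$\mathcal P(z)=\infty$ for every $z\in D$.*

*Remark.* For $N=0$ the contrast is bounded away from zero in $D$, and can be taken arbitrarily $C^1$-close to a piecewise constant one. For $N\ge1$ it belongs to $C^{N-1}(\mathbb R^3)$. Since $F$ is normal, the variant of the method based on $|\operatorname{Re}F|+|\operatorname{Im}F|$ fails too. We make no assertion about $C^\infty$ contrasts, planar problems or impenetrable obstacles.

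Main Theorem should be compared with the following result of Kirsch [K]; see [KG, Chapter 4].

**Theorem A.** *Assume (Q), that $q$ has one sign throughout $D$, and that $k$ is not a transmission eigenvalue. Then, for $z\notin\partial D$, $\mathcal P(z)<\infty$ if and only if $z\in D$.*

Lakshtanov and Lechleiter [LL] allow sign changes inside $D$, provided the sign on $\partial D$ is fixed. Targets of mixed type were treated by Grinberg and Kirsch [GK] and Furuya [F] for scattering, and by Schmitt [S] for impedance tomography. These results modify the data operator using known domains that separate the parts of the target. Whether the unmodified method works without a common sign has been a long-standing question, and we know of no earlier counterexample under (M).

The data do determine such inclusions. For instance, the monotonicity method of Griesmaier and Harrach [GH] handles indefinite contrasts. In the conductivity problem, Ikehata's probe method [I] already allows the sign of the jump to vary between components.

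Our starting point is the mechanism of [I]. There, the Runge approximation prescribes a solution on a set with connected complement, and lets it become arbitrarily large along a channel leading to the boundary. We apply this inside each component of $D$. It forces the scattering of a fixed incident wave through a small window on the boundary, where a second, rapidly oscillating wave can cancel it.

The proof rests on the inequality
$$|v_g(z)|^2=|\langle g,\phi_z\rangle|^2\le\mathcal P(z)\sum_j|\lambda_j||\langle g,\psi_j\rangle|^2\le\mathcal P(z)\,\|g\|\,\|Fg\|.\tag{1.1}$$
Thus we seek waves that are bounded below on compact subsets of $D$, but for which $\|g\|\|Fg\|$ is small.

**Definition (Reference inclusion).** Use cylindrical coordinates $(\rho,\varphi,x_3)$, and set
$$p=8N+19,\qquad P=12N+24.$$
Let $B$ be a smooth convex open body of revolution with
$$\{\rho<1,\ |x_3|<1\}\subset B\subset\{\rho<1,\ |x_3|<2\}.$$
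Put
$$D=\bigcup_{i=0}^P(B+5ie_3),\qquad \Sigma_a=\bigcup_{i=0}^P\{\rho=1,\ |x_3-5i|<a\}\subset\partial D\quad(0<a\le1).$$
Choose a rotation invariant $\delta\in C^\infty(\overline B)$ with $0<\delta\le1$ in $B$ and $\delta=d$ near $\partial B$. Define
$$q_0(x+5ie_3)=(-1)^i2^{-P-1}\binom Pi\delta(x)^N,\qquad x\in B.$$

A dilation rescales $k$ and multiplies $F$ by a constant. We therefore fix this $D$ and assume $k\operatorname{diam}D\le1$.

Let $\mathcal X$ be the closure of the real functions of $C_c^\infty(D)$ in $C^{N+1}(\overline D)$, and let $\mathcal U$ be its open ball of radius $1/2$ about $0$. For $h\in\mathcal U$ put $q_h=q_0(1+h)$, with far field operator $F_h$. Then $|q_h|<1/2$, and $q_h$ satisfies (Q), (M) and assertions 1 and 2 of Main Theorem. Assertion 3 is checked in the Appendix.

We call $f\in C^\infty(\overline D)$ *flat* if it vanishes to infinite order on $\partial D$. In that case $f/q_0$ is flat, belongs to $\mathcal X$, and satisfies
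$$\|f/q_0\|_{\mathcal X}\le C\|f\|_{C^{2N+1}}.\tag{1.2}$$

The first step, proved in Section 2, confines the mismatch of Cauchy data to the window $\Sigma_{1/2}$.

**Theorem B.** *Let $h\in\mathcal U\cap C_c^\infty(D)$, and let $y$ be real analytic and positive near $\partial D$. Arbitrarily close to $h$ there is a flat $h_1\in\mathcal U$, together with real $W,W_1\in C^\infty(\overline D)$, such that, with $q_1=q_{h_1}$:*

1. *$L_{q_1}W=0$ in $D$, $\nabla W\ne0$ at the zeros of $W$ in $D$, and $W>0$ on $\partial D\cap\operatorname{supp}h_1$;*
2. *$W_1$ and $y$ have the same Cauchy data on $\partial D$, and $L_{q_1}W_1$ is flat;*
3. *$W=W_1$ near $\partial D\setminus\Sigma_{1/2}$.*

The second step provides the oscillating wave. Put
$$\tau_m=\frac{k^m}{(2m+1)!!},\qquad g_m(\theta)=\frac{\operatorname{Re}(\theta_1+i\theta_2)^m}{4\pi i^m\tau_m},\qquad u_m=v_{g_m}.$$
Then $\|g_m\|\le1/\tau_m$, and the Funk–Hecke formula gives
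$$u_m=f_m\,\rho^m\cos m\varphi,\qquad f_m(x)={}_0F_1\!\left(m+\tfrac32;-\tfrac14k^2|x|^2\right).\tag{1.3}$$
We also write
$$G=\operatorname{Re}\Phi,\qquad \sigma^\infty(\theta)=\int e^{-ikx\cdot\theta}\sigma(x)\,dx,\qquad S_m=\Big\{x\in D:\tfrac1m\le d(x)=1-\rho\le\tfrac2m\Big\}.$$
The constants $C,c>0$ never depend on $m$. They may depend on the order of a derivative.

**Theorem C.** *For all large $m$ there is a bounded real $\sigma_m$, supported in $\overline D$, such that $U_m=u_m+G*\sigma_m$ has the following properties.*

1. *$E_m=L_{q_0}U_m$ is smooth and supported in $S_m$, and $|\partial^\alpha E_m|\le Cm^{|\alpha|-2N-2}$.*
2. *In $D$ we have $|U_m|\le C\rho^m$ and $|\partial^\alpha U_m|\le Cd^{-|\alpha|}e^{-md/2}$. If also $\rho\ge1/2$, then $|\nabla U_m|\ge cm\rho^m$.*
3. *$\|\sigma_m^\infty\|\le C\tau_m\,m^{(1-p)/2}$.*

This is proved in Section 3, and it is the only place where the alternation of signs is needed. In Section 4 the two waves are combined.

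**Theorem D.** *Let $h\in\mathcal U$, $z_0\in D$, $\beta\ge0$ and $\varepsilon>0$. There exist $h'\in\mathcal U$ with $\|h'-h\|_{\mathcal X}<\varepsilon$ and $g,r\in L^2(S^2)$ such that*
$$F_{h'}g=\beta\phi_{z_0}+r,\qquad \|g\|\,\|r\|\le\varepsilon,\qquad \operatorname{Re}v_g>\tfrac12\ \text{ on }\{x\in D:d(x)\ge\varepsilon\}.$$

Main Theorem follows from the case $\beta=0$ and Baire's theorem. Section 5 summarizes the construction.

The case $\beta>0$ applies to the linear sampling method of Colton and Kirsch [CK], which computes
$$g_{z,\alpha}=(\alpha+F^*F)^{-1}F^*\phi_z .$$
Its theory shows that, for $z\in D$, *some* approximate solutions of $Fg=\phi_z$ have Herglotz waves bounded in $L^2(D)$. Whether Tikhonov regularization selects such solutions is the convergence problem for the method; see [CCH]. Arens [A] and Arens and Lechleiter [AL] justified the indicator $v_{g_{z,\alpha}}(z)$ in situations where the factorization method applies. In Section 6 we prove that it fails in general.

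**Theorem E.** *The contrast in Main Theorem can be chosen so that, for all $z$ in a dense $G_\delta$ subset of $D$,*
$$\limsup_{\alpha\to0}|v_{g_{z,\alpha}}(z)|=\infty,\qquad \limsup_{\alpha\to0}\|v_{g_{z,\alpha}}\|_{L^2(D)}=\infty .$$

## 2 The Runge approximation and proof of Theorem B

We use the approximation property, due to Lax and Malgrange, in the form proved in the Appendix of [I].

**Proposition 2.1 (Runge approximation).** *Let $\Omega$ be a bounded Lipschitz domain and $\gamma$ a positive Lipschitz function on $\overline\Omega$. Let $O$ be open, with $\overline O\subset\Omega$ and $\Omega\setminus\overline O$ connected. Every solution of $\nabla\cdot\gamma\nabla w=0$ near $\overline O$ is a limit in $H^1(O)$ of solutions in $\Omega$.*

We also need the following standard fact, whose proof is recalled in the Appendix.

**Proposition 2.2 (Formal Cauchy problem).** *Let $q\in C^\infty(\overline B)$ and $M\in\mathbb N$. Let $A\subset\partial B$ be compact, with an open neighbourhood $O'$. For each $E\in C^\infty(\overline B)$ with $\operatorname{supp}E\cap\partial B\subset A$ there is $\psi\in C^\infty(\overline B)$, supported in $O'$ and with zero Cauchy data, such that $L_q\psi-E$ is flat and*
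$$\|\psi\|_{C^M}\le C\|E\|_{C^{2M}}.$$
*Here $C$ is independent of $E$. The Taylor series of $\psi$ on $\partial B$ is uniquely and locally determined by $E$.*

*Proof of Theorem B.* The components are treated separately, so we replace $D$ by $B$. Write $q=q_h$.

*Step 1. A solution near the boundary.* Proposition 2.2 gives $W_1\in C^\infty(\overline B)$ with the Cauchy data of $y$ and with $L_qW_1$ flat.

Near $\Sigma_1$ the boundary, the coefficient $q=q_0$ and the function $y$ are analytic. The Cauchy–Kovalevskaya theorem gives an exact local solution with the same Cauchy data, and it differs from $W_1$ by a flat function. After patching the two with a cutoff, we may assume that $L_qW_1=0$ near $\overline{\Sigma_{3/4}}$.

Let $\chi_0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\eta$ we have $W_1>0$ where $d\le2\eta$, and we set
$$\tilde q=q-\chi_0(d/\eta)\,\frac{L_qW_1}{k^2W_1}.$$
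Then $\tilde q=q_{\tilde h}$, where $\tilde h$ is flat and vanishes near $\overline{\Sigma_{3/4}}$. By flatness and (1.2), $\tilde h\to h$ in $\mathcal X$ as $\eta\to0$. Moreover $L_{\tilde q}W_1=0$ where $d<\eta$. Fix such a small $\eta$.

*Step 2. Approximation.* Extend $W_1$ smoothly across $\partial B$, and extend $\tilde q$ by the equation $L_{\tilde q}W_1=0$. Let $\Omega$ be a slightly larger smooth convex domain such that $|\tilde q|<1$ on $\overline\Omega$ and $W_1>0$ on $\overline\Omega\setminus B$.

Since $2k^2$ is below the first Dirichlet eigenvalue of $\Omega$, the equation $L_{\tilde q}W_+=0$ has a smooth solution $W_+>0$ on $\overline\Omega$. The identity
$$\nabla\cdot W_+^2\nabla(w/W_+)=W_+L_{\tilde q}w$$
makes Proposition 2.1 applicable to $L_{\tilde q}$.

For sufficiently small $\eta'<\eta$ put
$$O=\{x:\operatorname{dist}(x,\partial B)<\eta',\ |x_3|>1/8\}.$$
The set $\Omega\setminus\overline O$ is connected, because the core of $B$ is joined to the outer shell through $|x_3|<1/8$. By Proposition 2.1 and interior regularity, there are real solutions $W_2$ of $L_{\tilde q}W_2=0$ in $\Omega$ that approximate $W_1$ in $C^\infty(O)$.

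By Sard's theorem applied to $W_2/W_+$, we can add a small multiple of $W_+$ so that $\nabla W_2\ne0$ at all zeros of $W_2$.

*Step 3. Gluing.* Fix $\zeta\in C_c^\infty(O)$ equal to $1$ near $\partial B\setminus\Sigma_{1/4}$. Fix a neighbourhood $O'$ of $\partial B\cap\operatorname{supp}\nabla\zeta$ whose closure lies in $O\cap\{|x_3|<1/2\}$. Apply Proposition 2.2, with coefficient $\tilde q$ and $M=2N+3$, to
$$E=[\Delta,\zeta](W_1-W_2).$$
With the resulting $\psi$, put
$$W=W_2+\zeta(W_1-W_2)-\psi .$$

Let $Z=\overline B\cap(\operatorname{supp}\zeta\cup\overline{O'})$. Outside $Z$ we have $W=W_2$. As the approximation in Step 2 improves, $W\to W_1$ in $C^{2N+3}$ on $Z$, so eventually $W>0$ there. The function $L_{\tilde q}W=E-L_{\tilde q}\psi$ is flat, is supported in $Z$, and tends to zero in $C^{2N+1}$. Define
$$q_1=\tilde q-\frac{L_{\tilde q}W}{k^2W}\ \text{ on }Z,\qquad q_1=\tilde q\ \text{ elsewhere}.$$
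By (1.2), $q_1=q_{h_1}$ with $h_1$ flat and arbitrarily close to $\tilde h$.

Assertions 2 and 3 hold by construction, and $L_{q_1}W=0$. All zeros of $W$ lie outside $Z$, where $W=W_2$, so they are regular. Finally, $\partial B\cap\operatorname{supp}h_1\subset Z$, where $W>0$. This proves assertion 1. ∎

## 3 Proof of Theorem C

We say that $\sigma$ is *of type $m$* if it is supported in $\overline D$ and has the form $s(\rho,x_3)\cos m\varphi$. Convolution with $G$ preserves this dependence on $\varphi$. Fix a ball $\mathcal B=\{|x|<R\}$ containing $D$, with $\operatorname{dist}(\partial\mathcal B,D)\ge10$.

**Proposition 3.1.** *For large $m$ and $\sigma=s\cos m\varphi$ of type $m$,*
$$\|G*\sigma\|_{L^2(D)}\le Cm^{-2}\|\sigma\|_{L^2}.\tag{3.1}$$
*If $|s|\le\rho^m$, then*
$$|G*\sigma|\le Cm^{-1}\rho^m\quad\text{in }\mathcal B.\tag{3.2}$$

*Proof.* Write $G*\sigma=a\cos m\varphi$. Its $H^2(\mathcal B)$ norm is at most $C\|\sigma\|_{L^2}$, and $\partial_\varphi^2(G*\sigma)=-m^2G*\sigma$. This gives (3.1).

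For $x\in\partial\mathcal B$ and $x'\in D$, write
$$|x-x'|^2=A-2\rho\rho'\cos(\varphi-\varphi'),\qquad A=\rho^2+\rho'^2+(x_3-x_3')^2\ge\max(100,\rho^2).$$
Expand $G$, as a function of $|x-x'|^2$, in a Taylor series about $A$. By Cauchy's estimate on the disc of radius $A/2$, the $n$-th term is at most $C(4\rho/A)^n$, and
$$4\rho/A\le\min(2/5,\ \rho/25).$$
Terms with $n<m$ have no $m$-th harmonic. Hence $|a|\le C(\rho/25)^m$ on $\partial\mathcal B$.

Off the axis, $a$ solves $\mathcal Aa=s$, where $\mathcal A=-\Delta+m^2\rho^{-2}-k^2$. On the axis, $a=0$. For large $m$ the operator $\mathcal A$ has a positive zero order coefficient in $\mathcal B$, and
$$\mathcal A\{\rho^m(2R^2-|x|^2)\}=\{4m+6-k^2(2R^2-|x|^2)\}\rho^m\ge m\rho^m .$$
The maximum principle gives (3.2). ∎

Next we identify the conditions that make the far field small. Put
$$\kappa_m(x,t)={}_0F_1\!\left(m+1;-\tfrac14k^2\rho^2(1-t^2)\right)e^{-iktx_3},\qquad \kappa_{m,l}(x)=i^l\partial_t^l\kappa_m(x,0).$$
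Each $\kappa_{m,l}$ is real. It is a polynomial of degree $l$ in $x_3$, and equals $(kx_3)^l+O(m^{-1})$ on $\mathcal B$. Define the moments
$$M_l(\sigma)=\int\sigma\,\kappa_{m,l}\,\rho^m\cos m\varphi\,dx,\qquad 0\le l<p.$$

**Proposition 3.2.** *If $\sigma$ is of type $m$ and all $p$ moments vanish, then*
$$\|\sigma^\infty\|\le C\tau_m\,m^{(1-p)/2}\|\sigma\|_{L^1}.$$

*Proof.* Let $t=\theta_3$. Integration in $\varphi$ produces the Bessel function $J_m(k\rho\sqrt{1-t^2})$. Its power series gives
$$|\sigma^\infty(\theta)|\le C\frac{(k/2)^m}{m!}(1-t^2)^{m/2}|\hat\sigma(t)|,\qquad \hat\sigma(t)=\int\sigma\,\kappa_m(x,t)\,\rho^m\cos m\varphi\,dx .$$
The function $\hat\sigma$ vanishes to order $p$ at $0$. Its $p$-th derivative is bounded by $C\|\sigma\|_{L^1}$ on $[-1,1]$, since $\rho\le1$ on $D$. It remains to use
$$\frac{(k/2)^m}{m!}\le C\sqrt m\,\tau_m,\qquad |t|^p(1-t^2)^{m/2}\le Cm^{-p/2}.\qquad∎$$

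*Proof of Theorem C.* The series (1.3) shows that, on $\mathcal B$,
$$f_m=1+O(m^{-1}),\qquad \partial^\alpha f_m=O(m^{-|\alpha|/2}).$$
By the definition of $q_0$, the moment $M_l(q_0u_m)$ is an integral over $B$ of a bounded function times a $P$-th difference of $f_m\kappa_{m,l}$ in $x_3$. At most $l$ derivatives in $x_3$ can fall on $\kappa_{m,l}$. Since $P-l\ge4N+6$, it follows that
$$|M_l(q_0u_m)|\le Cm^{-(P-l)/2}\le Cm^{-2N-3}.\tag{3.3}$$
Also, $|q_0|\le C(1-\rho)^N$ gives
$$\|q_0\rho^m\|_{L^2}\le Cm^{-N-1/2}.\tag{3.4}$$

Choose nonnegative, nonzero functions $\chi\in C_c^\infty(1,2)$ and $\zeta\in C_c^\infty(-\frac12,\frac12)$. For $\xi\in\mathbb R^p$ set
$$E_\xi=\chi(m(1-\rho))\,\zeta(x_3)\sum_{j=0}^{p-1}\xi_jx_3^j\,\cos m\varphi .$$
For large $m$ this is supported in $S_m$, and $\|E_\xi\|_{L^2}\le Cm^{-1/2}|\xi|$. By (3.1), the equation
$$\sigma=k^2q_0(u_m+G*\sigma)-E_\xi\tag{3.5}$$
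has a unique solution $\sigma_\xi$ of type $m$. It is real and depends affinely on $\xi$. By (3.1) and (3.4),
$$\|\sigma_\xi\|_{L^2}\le C(m^{-N-1/2}+m^{-1/2}|\xi|),$$
and therefore
$$|M_l(q_0\,G*\sigma_\xi)|\le Cm^{-N-5/2}\|\sigma_\xi\|_{L^2}\le C(m^{-2N-3}+m^{-N-3}|\xi|).\tag{3.6}$$

On the other hand,
$$mM_l(E_\xi)\longrightarrow\pi k^l\int\chi(s)e^{-s}ds\ \sum_j\xi_j\int\zeta(x_3)x_3^{j+l}\,dx_3 .$$
The limit is an invertible linear function $A\xi$, being a Gram matrix with rescaled rows. By (3.3), (3.5) and (3.6), the $p$ equations $M_l(\sigma_\xi)=0$ take the form
$$(A+o(1))\xi=O(m^{-2N-2}).$$
They have a solution with $|\xi|\le Cm^{-2N-2}$.

Take $\sigma_m=\sigma_\xi$ for this $\xi$. Since $(\Delta+k^2)G*\sigma_m=-\sigma_m$, equation (3.5) says that $L_{q_0}U_m=E_\xi$. This proves assertion 1. Assertion 3 follows from Proposition 3.2.

By (3.2), the Neumann series for (3.5) also converges in the norm $\sup|\sigma|/\rho^m$. Thus
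$$|\sigma_m|\le C\rho^m,\qquad |G*\sigma_m|\le Cm^{-1}\rho^m\quad\text{in }\mathcal B .$$
For $\rho\ge1/2$, the gradient estimate for Poisson's equation on balls of radius $1/m$ gives $|\nabla G*\sigma_m|\le C\rho^m$ in $D$. Since $|\nabla(\rho^m\cos m\varphi)|=m\rho^{m-1}$, we obtain $|\nabla U_m|\ge cm\rho^m$ there.

Finally, $\rho\le1-d$ in $D$, so $|U_m|\le Ce^{-md(x)/2}$ on the ball $B(x,d(x)/2)$. If this ball meets $S_m$, then $d(x)$ is comparable to $1/m$. Interior estimates on this ball, together with assertion 1, complete the proof of assertion 2. ∎

## 4 Absorption of the error and proof of Main Theorem

We turn an approximate solution into an exact one by changing the coefficient, as in the counterexamples of Pliś [P] and Meshkov [Me]. Our solutions are real and have zeros, so we cannot simply divide the error by the solution. The following identity replaces that division.

**Proposition 4.1.** *Let $U$ and $q$ be real and smooth in $D$, and put $E=L_qU$. Suppose that $J=|\nabla U|^2+m^2U^2$ is positive on $D\cap\operatorname{supp}E$. Set $b=-E/(2J)$, extended by zero, and*
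$$\mathcal R[b]=2b\Delta U+4\nabla b\cdot\nabla U+U(L_qb-2m^2b).$$
*If $|bU|<1$, then $U'=U+bU^2$ solves $L_{q'}U'=0$, where*
$$q'=q-\frac{\mathcal R[b]}{k^2(1+bU)}.$$

*Proof.* We have
$$L_q(bU^2)=2b|\nabla U|^2+U(2b\Delta U+4\nabla b\cdot\nabla U+UL_qb)$$
and $E+2b|\nabla U|^2=-2m^2bU^2$. Hence $L_qU'=U\mathcal R[b]=U'\mathcal R[b]/(1+bU)$. ∎

*Proof of Theorem D.* By density we may assume that $h\in C_c^\infty(D)$. Since $k\operatorname{diam}D\le1$ and $0\in D$, the function
$$y(x)=\frac{\sin k|x|}{k|x|}+\beta G(x-z_0)$$
is analytic and positive near $\partial D$. Fix $h_1,W,W_1$ from Theorem B, with $\|h_1-h\|_{\mathcal X}<\varepsilon/2$. From now on only $m$ varies.

*Step 1. The approximate solution.* Put
$$\Lambda=m^{2N+4},\qquad \chi_m=1-\chi_0(md),\qquad \widetilde W=W_1+\chi_m(W-W_1),$$
and define
$$U=\widetilde W+\Lambda U_m\ \text{ in }D,\qquad U=y+\Lambda U_m\ \text{ outside }D .$$
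Then $U\in H^2_{\rm loc}(\mathbb R^3)$ solves the Helmholtz equation outside $\overline D$. In $D$,
$$|\partial^\alpha U|\le C\Lambda d^{-|\alpha|}.\tag{4.1}$$

Let $T_m=\{x\in D:d=1-\rho\le2/m\}$. By Theorem B(3), for large $m$ we have $\widetilde W=W$ outside $T_m$. In $D$ the error is $L_{q_1}U=E^{(1)}+E^{(2)}$, where
$$E^{(1)}=\Lambda E_m+[\Delta,\chi_m](W-W_1),$$
$$E^{(2)}=\Lambda k^2q_0h_1U_m+(1-\chi_m)L_{q_1}W_1 .$$

The first term is supported in $S_m$, and Theorem C(1) gives
$$|\partial^\alpha E^{(1)}|\le Cm^{2+|\alpha|}.\tag{4.2}$$
The second term vanishes outside $T_m\cup\operatorname{supp}h_1$. Since $h_1$ and $L_{q_1}W_1$ are flat, Theorem C(2) gives
$$|\partial^\alpha E^{(2)}|\le C_{\alpha,n}\,m^{-n}d^n\qquad\text{for all }\alpha,n.\tag{4.3}$$

*Step 2. Lower bounds for $J$.* On $T_m$ we have $\rho^m\ge c$ and $|\nabla\widetilde W|\le Cm$. Hence
$$J\ge c\Lambda^2m^2\quad\text{on }T_m.\tag{4.4}$$
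We claim that also
$$J\ge c\quad\text{on }D\cap\operatorname{supp}h_1.\tag{4.5}$$

By Theorem B(1), there is $d_0>0$ such that $W\ge c$ on $\operatorname{supp}h_1\cap\{d\le d_0\}$. On $\{d\ge d_0\}$ we have $U\to W$ in $C^1$, and $W$ has only regular zeros. So (4.5) holds there.

At the remaining points outside $T_m$, we have $U=W+\Lambda U_m$ with $W\ge c$. There are two cases.

- If $\Lambda\rho^m<m^{-1/2}$, then $U\ge c-Cm^{-1/2}$.
- If $\Lambda\rho^m\ge m^{-1/2}$, then $\rho\ge1/2$, and Theorem C(2) gives $|\nabla U|\ge cm^{1/2}-C$.

This proves (4.5).

*Step 3. The corrected contrast.* Apply Proposition 4.1 with $q=q_1$, writing $b=b_1+b_2$ with $b_i=-E^{(i)}/(2J)$. By (4.1), (4.2) and (4.4), on $S_m$ we have
$$|\partial^\alpha b_1|\le C\Lambda^{-2}m^{|\alpha|},\qquad |\partial^\alpha\mathcal R[b_1]|\le Cm^{|\alpha|-2N-2}.$$
By (4.1) and (4.3)–(4.5), the functions $b_2$, $b_2U^2$ and $\mathcal R[b_2]$ satisfy estimates of the form (4.3). In particular, $|\partial^\alpha(bU)|\le C\Lambda^{-1}d^{-|\alpha|}$.

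On $S_m$ we have $|\partial^\alpha(1/q_0)|\le Cm^{N+|\alpha|}$. Consequently $q'=q_{h'}$, where $h'$ is flat and
$$\|h'-h_1\|_{\mathcal X}\le Cm^{-2N-2}\,m^{N}\,m^{N+1}=Cm^{-1}.$$
So $h'\in\mathcal U$ and $\|h'-h\|_{\mathcal X}<\varepsilon$ for large $m$.

The correction $bU^2$ is flat. Therefore $U'$, extended by $U$ outside $D$, belongs to $H^2_{\rm loc}$ and solves $L_{q'}U'=0$ in $\mathbb R^3$.

*Step 4. The far field.* With $c_0=k/(16\pi^2)$ we have
$$G(x-x')=\Phi(x-x')-ic_0\int_{S^2}e^{ik(x-x')\cdot\theta}d\theta .$$
Put
$$r=\Lambda\sigma_m^\infty,\qquad g=\frac1{4\pi}+\Lambda g_m-ic_0(\beta\phi_{z_0}+r).$$
Outside $D$,
$$U'=v_g+\beta\Phi(\cdot-z_0)+\Lambda\Phi*\sigma_m .$$
Uniqueness for the scattering problem now gives $F_{h'}g=\beta\phi_{z_0}+r$. Since $\|g\|\le C\Lambda/\tau_m$, Theorem C(3) yields
$$\|g\|\,\|r\|\le C\Lambda^2m^{(1-p)/2}=Cm^{-1}.$$

On compact subsets of $D$ we have $\Lambda u_m\to0$ uniformly. Also $\|r\|\to0$, and $v_{\phi_{z_0}}$ is real. Hence $\operatorname{Re}v_g$ converges on these sets to $\sin(k|x|)/(k|x|)$, which is at least $\sin1>1/2$. A sufficiently large $m$ gives all the assertions. ∎

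*Proof of Main Theorem.* Let $D_j=\{x\in D:d(x)\ge1/j\}$ for $j\ge2$, and set
$$\mathcal O_j=\Big\{h\in\mathcal U:\ \min_{D_j}|v_g|^2>j\|g\|\,\|F_hg\|\ \text{ for some }g\Big\}.$$
These sets are open, because $h\mapsto F_h$ is continuous. They are dense, by Theorem D with $\beta=0$. By Baire's theorem their intersection is dense in $\mathcal U$.

Let $h$ belong to this intersection and let $z\in D$. Then (1.1) gives $\mathcal P(z)>j$ for every large $j$. Thus $q=q_h$ has the required properties. ∎

## 5 Summary of the construction

1. Arrange congruent bodies along an axis, with contrasts given by alternating binomial coefficients.
2. Use the Runge approximation to match the Cauchy data of a fixed wave $y$ everywhere except on the windows $\Sigma_{1/2}$.
3. Construct $U_m$, which has size one near the windows and whose first $p$ radiation moments vanish.
4. Add $\Lambda U_m$, and absorb the mismatch at the windows by a small real change of the contrast.
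5. Use Baire's theorem to obtain one contrast for which this happens at infinitely many scales.

## 6 The linear sampling method and proof of Theorem E

Fix $z\in D$, $\beta>0$ and $0<\varepsilon<d(z)$. Take $h',g,r$ from Theorem D with $z_0=z$. Write $F=F_{h'}$ and
$$R_\alpha=(\alpha+F^*F)^{-1}F^*,\qquad \sqrt\alpha=\varepsilon\|g\|^{-2}.$$
Since $|v_g(z)|>1/2$, we have $\sqrt\alpha\le16\pi\varepsilon$. By normality,
$$\|R_\alpha\|\le\frac1{2\sqrt\alpha},\qquad \|R_\alpha F\|\le1,\qquad \|F^*R_\alpha\|\le1 .$$

Substitute $\beta\phi_z=Fg-r$ in $v_{g_{z,\alpha}}(z)=\langle R_\alpha\phi_z,\phi_z\rangle$. Using $R_\alpha F=1-\alpha(\alpha+F^*F)^{-1}$, we obtain
$$\left|\beta^2v_{g_{z,\alpha}}(z)-\langle g,Fg\rangle\right|\le\frac{\sqrt\alpha}2\|g\|^2+2\|g\|\|r\|+\frac{\|r\|^2}{2\sqrt\alpha}\le3\varepsilon .$$
Moreover $\langle g,Fg\rangle=\beta v_g(z)+\langle g,r\rangle$. Hence
$$|v_{g_{z,\alpha}}(z)|\ge\frac1{2\beta}-\frac{4\varepsilon}{\beta^2}.$$

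Choosing first $\beta$ and then $\varepsilon$ small, we see that the open sets
$$\mathcal O_{j,z}=\{h\in\mathcal U:\ |v_{g_{z,\alpha}}(z)|>j\ \text{ for some }\alpha\in(0,1/j)\}$$
are dense in $\mathcal U$. Choose $h$ in all the sets $\mathcal O_j$, and in all $\mathcal O_{j,z}$ with $z$ in a countable dense subset of $D$.

For this $h$, the set of $z\in D$ with $\limsup_{\alpha\to0}|v_{g_{z,\alpha}}(z)|=\infty$ is dense. It is a $G_\delta$, because $v_{g_{z,\alpha}}(z)$ is continuous in $z$. The second assertion of Theorem E follows from the interior estimate $|v_g(z)|\le C_z\|v_g\|_{L^2(D)}$. ∎

## 7 Appendix

**Absence of transmission eigenvalues.** This is the usual small wave number argument; compare [CPS]. Let $q=q_h$ with $h\in\mathcal U$. Suppose that $v$ and $V$ are as in the definition of a transmission eigenvalue. Put $U=v+V$, so that $(\Delta+k^2)V=-k^2qU$.

Work on one component $B'$ of $D$, where $V\in H_0^2(B')$. Testing against Herglotz waves and passing to the limit gives $\int_{B'}qU\bar v=0$. Therefore
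$$k^2\int_{B'}q|U|^2=k^2\int_{B'}qU\overline V=\int_{B'}(|\nabla V|^2-k^2|V|^2).$$
If $q<0$ on $B'$, the right side is nonpositive. If $q>0$, the Cauchy–Schwarz inequality bounds it by $k^2\int_{B'}q|V|^2$. In both cases
$$\int_{B'}|\nabla V|^2\le\tfrac32k^2\int_{B'}|V|^2 .$$
The first Dirichlet eigenvalue of $B'$ is at least that of the unit disc, which exceeds $\frac32k^2$. Thus $V=0$, and then $v=0$. ∎

**Proof of Proposition 2.2.** In boundary normal coordinates $(x',d)$, the operator $L_q$ is $\partial_d^2$ plus terms containing at most one derivative in $d$. The equation therefore determines recursively the coefficients of a formal solution $\sum_{n\ge2}\psi_n(x')d^n$. Each $\psi_n(x')$ is a linear combination, with smooth coefficients, of derivatives of $E$ of order at most $n-2$ at $x'$.

As in Borel's lemma, set
$$\psi=\sum_{n\ge2}\psi_n(x')\,d^n\chi_0(d/\eta_n).$$
For $n\le M$, take $\eta_n=\eta_0$, depending only on $B$, $A$ and $O'$. For $n>M$, let $\eta_n$ decrease so rapidly that the series converges in $C^\infty$ and its tail is as small as desired in $C^M$. The support property and the estimate follow. ∎
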